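\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\hk}{\hat\kappa}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title[Carath\'eodory and Kobayashi distances on $\G_n$]
{The Carath\'eodory and Kobayashi distances of the symmetrized
polydisc differ in every dimension greater than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At the origin of the symmetrized $n$-disc, the Carath\'eodory and
Kobayashi--Busemann metrics agree in the $k$-th coordinate
direction if and only if $k$ divides $n$. Hence the Carath\'eodory
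and Kobayashi distances from the origin differ for every $n\ge3$.
The first metric is computed exactly for $k=2$, and the second one
for $k=n-1$.
\end{abstract}

\maketitle

\section{Introduction}

By Lempert's theorem \cite{Lem}, on a convex domain $D$ the
Carath\'eodory distance $c_D$, the Kobayashi distance $k_D$ and the
Lempert function are all equal. Convexity is not the only source of
these equalities. They hold on the symmetrized bidisc $\G_2$,
although $\G_2$ has no exhaustion by biholomorphic images of convex
domains (see \cite{AY}, \cite{Cos}, \cite{Edi}).

For $n\ge3$, Nikolov, Pflug and Zwonek \cite{NPZ} proved that the
Lempert function of the symmetrized polydisc $\G_n$ violates the
triangle inequality. This does not decide whether
$c_{\G_n}=k_{\G_n}$. The infinitesimal forms of these two distances
are the Carath\'eodory--Reiffen metric $\gamma_{\G_n}$ and the
Kobayashi--Busemann metric $\hk_{\G_n}$. Nikolov, Pflug, Thomas and
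Zwonek \cite{NPTZ} showed, with the help of a computer, that
$$\gamma_{\G_3}(0;e_2)\le0.8208\ldots<0.8215\ldots\le\hk_{\G_3}(0;e_2),$$
where $e_1,\dots,e_n$ is the standard basis of $\C^n$. They also
estimated $\gamma_{\G_n}(0;e_2)$ from both sides for odd $n$, and
they asked whether $\gamma_{\G_n}(0;\cdot)\ne\hk_{\G_n}(0;\cdot)$
for every $n\ge4$ (see also \cite{Nik}). Later, Thomas, Trao and
Zwonek \cite{TTZ} separated $\gamma_{\G_n}(0;e_{n-1})$ from the
Azukawa metric. They pointed out that their method does not
separate it from $\hk_{\G_n}(0;e_{n-1})$ when $n\ge4$.

Here we answer the question of \cite{NPTZ} in all dimensions and
for all coordinate directions (Theorem \ref{main}):
$$\gamma_{\G_n}(0;e_k)=\hk_{\G_n}(0;e_k)\quad\text{if and only if}
\quad k\text{ divides }n.$$
We then replace the estimates of \cite{NPTZ} by exact values. We
find $\gamma_{\G_n}(0;e_2)$ for every odd $n$ (Theorem
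\ref{gamma}), and we show that $\hk_{\G_3}(0;e_2)=\sqrt3/2$ and
$\hk_{\G_n}(0;e_{n-1})=1$ for $n\ge4$ (Theorem \ref{kappa}). In the
last section we prove that, for fixed $k$ not dividing $n$, the
difference of the two metrics at $(0;e_k)$ has exact order
$n^{-2}$. None of the proofs uses a computer.

\section{Background}

Let $\D$ be the unit disc and $\T=\partial\D$. For $t\in\C^n$ let
$\sigma_1(t),\dots,\sigma_n(t)$ be the elementary symmetric
functions, $\sigma=(\sigma_1,\dots,\sigma_n)$, and let
$s_a(t)=t_1^a+\dots+t_n^a$. The {\it symmetrized $n$-disc} is
$\G_n=\sigma(\D^n)$. We call $t_1,\dots,t_n$ the {\it roots} of
$z=\sigma(t)$, and we regard symmetric polynomials in $t$ also as
polynomials in $z$. By Newton's formulas,
$s_k=(-1)^{k-1}kz_k+O(|z|^2)$ for $k\le n$. The maps
$\pi_\zeta(z)=(\zeta z_1,\dots,\zeta^nz_n)$, $\zeta\in\T$, are
automorphisms of $\G_n$.

For a domain $D\subset\C^n$, $z\in D$ and $X\in\C^n$, put (cf.
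\cite{JP})
\begin{align*}
\gamma_D(z;X)&=\sup\{|f'(z)X|:f\in\mathcal O(D,\D),\ f(z)=0\},\\
\kappa_D(z;X)&=\inf\{\alpha\ge0:\exists\,\varphi\in\mathcal O(\D,D),\
\varphi(0)=z,\ \alpha\varphi'(0)=X\},
\end{align*}
and let $\hk_D(z;\cdot)$ be the largest seminorm below
$\kappa_D(z;\cdot)$. The domain $\G_n$ is taut \cite{EZ}, and on a
taut domain one has (see \cite{JP}, \cite{Kob})
\begin{equation}\label{der}
\gamma_D(z;X)=\lim_{\lambda\to0}\frac{c_D(z,z+\lambda X)}{|\lambda|},\quad
\hk_D(z;X)=\lim_{\lambda\to0}\frac{k_D(z,z+\lambda X)}{|\lambda|}.
\end{equation}

Throughout, $1\le k\le n$, and we abbreviate
$$\gamma_{n,k}=\gamma_{\G_n}(0;e_k),\qquad\hk_{n,k}=\hk_{\G_n}(0;e_k).$$
The function $s_k/n$ and the disc given by the roots of
$(x^k-\lambda)^{[n/k]}x^{n-k[n/k]}$ yield the known bounds (see
\cite{NPZ}, \cite{NPTZ})
\begin{equation}\label{triv}
\frac kn\le\gamma_{n,k}\le\hk_{n,k}\le\kappa_{\G_n}(0;e_k)\le\frac1{[n/k]}.
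\end{equation}
So all these numbers are equal if $k$ divides $n$.

Let $\mathcal P_k$ be the set of polynomials
$$P=s_k+Q(s_1,\dots,s_{k-1})$$
which are homogeneous of degree $k$ in $t$. Note that $Q$ has no
constant and no linear terms. For a nonconstant homogeneous
polynomial $P$ we write
$$\|P\|=\max_{\overline\D^n}|P|=\max_{\T^n}\re P.$$
Let $\mathcal A_n$ be the set of all $\varphi\in\mathcal O(\D,\G_n)$
with $\varphi(0)=0$. Part (a) of the next statement is taken from
\cite[Proposition 3]{NPTZ}.

\begin{proposition}\label{dual}
(a) $k/\gamma_{n,k}=\min\{\|P\|:P\in\mathcal P_k\}$, and the
minimum is attained for some $Q$ with real coefficients.

(b) $k/\hk_{n,k}=\sup\{|(s_k\circ\varphi)'(0)|:\varphi\in\mathcal A_n\}$.
\end{proposition}

\begin{proof}
(a) If $f$ is extremal for $\gamma_{n,k}$, then so is the mean of
$\zeta^{-k}f\circ\pi_\zeta$ over $\zeta\in\T$. This mean is a
multiple of some $P\in\mathcal P_k$. Replacing $P$ by
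$\frac12(P(t)+\overline{P(\bar t)})$ does not increase the norm.

(b) The supremum equals $kM$, where
$M=\sup_{\mathcal A_n}|\varphi_k'(0)|$. The seminorm $|X_k|/M$ does
not exceed $\kappa_{\G_n}(0;X)$, so $\hk_{n,k}\ge1/M$. Conversely,
if $X=\varphi'(0)$ with $\varphi\in\mathcal A_n$, then
$X_ke_k=\frac1n\sum_{\zeta^n=1}\zeta^{-k}\pi_\zeta(X)$, whence
$|X_k|\hk_{n,k}\le1$.
\end{proof}

\section{A matrix formula for $\hk_{\G_n}(0;e_k)$}

A matrix $N$ is a {\it contraction} if its operator norm $\|N\|$ is
at most $1$. We then set $D_N=(I-N^*N)^{1/2}$. The trace norm
$\|T\|_1=\max_{\|C\|\le1}|\tr(TC)|$ is the sum of the singular
values of $T$.

\begin{proposition}\label{matrix}
One has
$$\frac1{\hk_{n,k}}=\max_N\|D_NN^{k-1}D_{N^*}\|_1,$$
where $N$ runs over the nilpotent $n\times n$ contractions.
Moreover, the supremum in Proposition \ref{dual}(b) is attained by
a rational map without poles in $\overline\D$.
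\end{proposition}

The idea of turning a bound for the spectral radius into a bound
for the norm by a holomorphic similarity is due to Bercovici, Foias
and Tannenbaum \cite{BFT}.

\begin{proof}
If $\|N\|<1$, then
$$\Psi_N(Z)=N+D_{N^*}Z(I+N^*Z)^{-1}D_N$$
is an automorphism of the matrix ball $\{\|Z\|<1\}$ (see
\cite{Har}).

Let $N$ be a nilpotent contraction and $\|C\|\le1$. Define $\Psi_N$
by the same formula, and let $\varphi(\lambda)$ be the point whose
roots are the eigenvalues of $\Psi_N(\lambda C)$. Then
$\varphi\in\mathcal A_n$; for $\|N\|=1$ this follows from tautness,
on replacing $N$ by $rN$ and letting $r\uparrow1$. The map
$\varphi$ is rational and bounded on $\D$, so it has no poles in
$\overline\D$. Since $s_k(\varphi(\lambda))=\tr\Psi_N(\lambda C)^k$,
\begin{equation}\label{trace}
(s_k\circ\varphi)'(0)=k\tr(D_NN^{k-1}D_{N^*}C).
\end{equation}
The pairs $(N,C)$ form a compact set. Also, any
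$\varphi\in\mathcal A_n$ is the limit of the maps
$\varphi(r\,\cdot)$ as $r\uparrow1$. So it suffices to show that
(\ref{trace}) holds, with some pair $(N,C)$, whenever
$\varphi\in\mathcal A_n$ maps a neighbourhood of $\overline\D$
holomorphically into $\G_n$.

Let $A(\lambda)$ be the companion matrix whose eigenvalues are the
roots of $\varphi(\lambda)$. Its spectral radius is less than $1$
on $\overline\D$, so $H=\sum_{l\ge0}(A^*)^lA^l$ converges uniformly
on $\T$. Thus $I\le H\le bI$ for some constant $b$, and
$$A^*HA=H-I\le(1-1/b)H.$$
By the Wiener--Masani factorization theorem \cite{WM}, a matrix
function with $I\le H\le bI$ can be written as $H=G^*G$ a.e.\ on
$\T$, where $G$ and $G^{-1}$ are bounded and holomorphic on $\D$.
Then $\Phi=GAG^{-1}$ satisfies $\|\Phi\|^2\le1-1/b$ a.e.\ on $\T$,
hence on $\D$, and $N=\Phi(0)$ is nilpotent. The Schwarz lemma for
$\Psi_N^{-1}\circ\Phi$ gives $\Phi'(0)=D_{N^*}CD_N$ with
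$\|C\|\le1$. Since $s_k\circ\varphi=\tr\Phi^k$, we get
(\ref{trace}).
\end{proof}

\section{If $k$ does not divide $n$, then
$\gamma_{\G_n}(0;e_k)<\hk_{\G_n}(0;e_k)$}

\begin{theorem}\label{main}
The equality $\gamma_{\G_n}(0;e_k)=\hk_{\G_n}(0;e_k)$ holds if and
only if $k$ divides $n$. If $k$ does not divide $n$, then
$$c_{\G_n}(0,\lambda e_k)<k_{\G_n}(0,\lambda e_k)$$
for all small $\lambda\ne0$. In particular,
$c_{\G_n}(0,\cdot)\ne k_{\G_n}(0,\cdot)$ for every $n\ge3$.
\end{theorem}

We shall use the first order condition at a maximum point of $|P|$.
For $P\in\mathcal P_k$ put $P_a=a\,\partial P/\partial s_a$,
$1\le a\le k$. Then $P_k=k$, and $P_a$ is a polynomial in
$s_1,\dots,s_{k-1}$ which is homogeneous of degree $k-a$ in $t$. If
$t\in\overline\D^n$, $\lambda\in\T$ and $P(t)=\lambda\|P\|$, then
for every $j$
\begin{equation}\label{peak}
\frac1\lambda\sum_{a=1}^kP_a(t)\,t_j^a\ge0,\quad
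\text{with equality if }|t_j|<1.
\end{equation}
Indeed, the left side is the derivative at $\zeta=1$ of
$\lambda^{-1}P(t_1,\dots,\zeta t_j,\dots,t_n)$, and the real part of
this function attains at $\zeta=1$ its maximum over
$\{|\zeta t_j|\le1\}$.

Theorem \ref{main} will be deduced from two lemmas.

\begin{lemma}\label{strict}
If $k$ does not divide $n$, then $\|P\|>k[n/k]$ for every
$P\in\mathcal P_k$.
\end{lemma}

\begin{lemma}\label{degree}
Let $R(\lambda,x)$ be a monic polynomial in $x$ of degree $d\ge1$
with $R(0,x)=x^d$, and let
$$W(\lambda,x)=\sum_{a=1}^kh_a(\lambda)x^a,\qquad h_k(\lambda)=k/\lambda.$$
Assume that $h_1,\dots,h_{k-1}$ and the coefficients of $R$ are
holomorphic near $\overline\D$. Assume also that, for all but
finitely many $\lambda\in\T$, the zeros $u_1,\dots,u_d$ of
$R(\lambda,\cdot)$ are distinct, lie on $\T$ and satisfy
$W(\lambda,u_j)>0$. Then $d=k$ or $d=2k$.
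\end{lemma}

\begin{proof}[Proof of Lemma \ref{strict}]
Put $q=[n/k]$ and suppose that $\|P\|\le kq$. Since $n>kq$, for
$x\in\D$ we may form a point $t(x)\in\overline\D^n$ from $q$ copies
of each $k$-th root of unity, one coordinate $x$, and zeros. Then
$s_a(t(x))=x^a$ for $a<k$ and $s_k(t(x))=kq+x^k$. Hence
$$P(t(x))=kq+\beta x^k,\qquad P_a(t(x))=\beta_ax^{k-a}$$
for some constants $\beta$ and $\beta_a$, with $\beta_k=k$. The
bound $\|P\|\le kq$ forces $\beta=0$. So (\ref{peak}) applies, with
$\lambda=1$, at every $t(x)$. For a coordinate equal to $1$ it says
that $\sum_a\beta_ax^{k-a}$ is real on $\D$, whence $\beta_a=0$ for
$a<k$. For the coordinate $x$ it then says that $kx^k=0$ on $\D$,
which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma \ref{degree}]
Let $H_l(\lambda)$ be the complete homogeneous symmetric polynomial
of degree $l$ in $u=(u_1,\dots,u_d)$, with $H_0=1$ and $H_l=0$ for
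$l<0$. For $l\ne0$ it is holomorphic near $\overline\D$ and vanishes
at $\lambda=0$. The same is true of $b(\lambda)=u_1\cdots u_d$.
Write $R'=\partial R/\partial x$. The classical identity
$\sum_ju_j^l/R'(u_j)=H_{l-d+1}$, $l\ge0$, gives
$$S_\nu:=\sum_{j=1}^d\frac{W(\lambda,u_j)\,u_j^{\nu-1}}{R'(u_j)}
=\sum_{a=1}^kh_aH_{\nu+a-d},\qquad0\le\nu\le d.$$
The right side shows that $S_\nu$ is holomorphic near $\overline\D$
for $\nu\ne d-k$. If $d\ge k$, then so is $S_{d-k}-k/\lambda$.

On $\T$, outside a finite set, $W(\lambda,u_j)$ is real and
$$\overline{R'(u_j)}=\prod_{l\ne j}\Big(\frac1{u_j}-\frac1{u_l}\Big)
=\frac{(-1)^{d-1}R'(u_j)}{b\,u_j^{d-2}}.$$
Therefore
\begin{equation}\label{refl}
\overline{S_\nu}=(-1)^{d-1}\,b\,S_{d-\nu}\quad\text{on }\T,\qquad0\le\nu\le d.
\end{equation}

Suppose that $d<k$. Then all $S_\nu$ are holomorphic. The Fourier
series of the left side of (\ref{refl}) contains only powers
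$\lambda^l$ with $l\le0$, and that of the right side only powers
with $l\ge1$. So all $S_\nu$ vanish. Since the Vandermonde
determinant of $u$ is not zero, $W(\lambda,u_j)=0$ for all $j$, a
contradiction.

Suppose that $d>k$ and $d\ne2k$. Then $S_k$ is holomorphic.
Comparing the Fourier series in (\ref{refl}) for $\nu=d-k$, we get
$(-1)^{d-1}bS_k=k\lambda$. So the only zero of $b$ in $\D$ is a
simple zero at the origin. As $|b|=1$ on $\T$, we have
$b=\omega\lambda$ with $\omega\in\T$. For $0<l<d$ it follows that
$$\sigma_l(u)=b\,\overline{\sigma_{d-l}(u)}
=\omega\,\overline{\sigma_{d-l}(u)/\lambda}\quad\text{on }\T.$$
Both $\sigma_l(u)$ and $\sigma_{d-l}(u)$ are holomorphic and vanish
at $0$, so the same comparison of Fourier series gives
$\sigma_l(u)=0$. Hence $s_1(u)=\dots=s_k(u)=0$, and
$\sum_jW(\lambda,u_j)=0$. This contradicts $W(\lambda,u_j)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
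By (\ref{der}) and (\ref{triv}), and since $n-1$ does not divide
$n\ge3$, it suffices to show that $\gamma_{n,k}=\hk_{n,k}$ implies
$k\mid n$. Let $m=k/\gamma_{n,k}=k/\hk_{n,k}$. By Propositions
\ref{dual} and \ref{matrix}, after a rotation of $\D$, there are
$P\in\mathcal P_k$ and a rational $\varphi\in\mathcal A_n$ without
poles in $\overline\D$ such that
$$\|P\|=m=(s_k\circ\varphi)'(0)=(P\circ\varphi)'(0).$$
By the Schwarz lemma, $P(\varphi(\lambda))=m\lambda$. Put
$$W(\lambda,x)=\frac1\lambda\sum_{a=1}^kP_a(\varphi(\lambda))\,x^a;$$
this plays the role of the dual map of a stationary disc in
\cite{Lem}. Since $P_a(0)=0$ for $a<k$, it has the form required in
Lemma \ref{degree}. By (\ref{peak}), if $\lambda\in\T$ and $x$ is a
root of $\varphi(\lambda)$, then
\begin{equation}\label{alt}
\text{either}\quad W(\lambda,x)=0,\quad\text{or}\quad
W(\lambda,x)>0\ \text{ and }\ x\in\T.
\end{equation}

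Decompose $x^n+\sum_j(-1)^j\varphi_j(\lambda)x^{n-j}$ into monic
irreducible factors $R_1,\dots,R_p$ over the field $\C(\lambda)$,
with repetitions allowed, and let $d_l=\deg R_l$. Off a finite
subset of $\D$, the zeros of $R_l(\lambda,\cdot)$ are among the
roots of $\varphi(\lambda)$. So the coefficients of $R_l$ are
bounded on $\D$ and have no poles in $\overline\D$, and the zeros of
$R_l$ define a map $\psi_l\in\mathcal A_{d_l}$. Put
$m_l=(s_k\circ\psi_l)'(0)$. Then $m=\sum m_l$, and $|m_l|\le d_l$ by
the Schwarz lemma.

If $R_l$ divides $W$, we sum $W$ over the zeros of $R_l$ and get
$$\sum_{a=1}^kP_a(\varphi(\lambda))\,\frac{s_a(\psi_l(\lambda))}\lambda=0.$$
Letting $\lambda\to0$ gives $m_l=0$.

If $R_l$ does not divide $W$, then the resultant of $R_l$ and $W$ is
a nonzero rational function. So is the discriminant of $R_l$. In
view of (\ref{alt}), Lemma \ref{degree} applies to $R_l$, and $k$
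divides $d_l$.

The sum of the degrees of the factors of the second kind is thus a
multiple of $k$ which lies between $m$ and $n$. Hence
$\|P\|=m\le k[n/k]$, and $k$ divides $n$ by Lemma \ref{strict}.
\end{proof}

\section{The value of $\gamma_{\G_n}(0;e_2)$ for odd $n$}

For even $n$ one has $\gamma_{n,2}=2/n$. For odd $n\ge3$,
Proposition 4 of \cite{NPTZ} places $\frac n2\gamma_{n,2}-1$ between
$\frac2{(n-1)(n+2)}$ and $\frac2{(n-1)(n+1)}$. The exact value is as
follows.

\begin{theorem}\label{gamma}
If $n\ge3$ is odd, then
$$\gamma_{\G_n}(0;e_2)=\frac2n\cdot\frac{1+\tau}{(1-\tau)\sqrt{1+2\tau}},
\qquad\tau=\frac{\sqrt{n^4+14n^2+1}-n^2+1}{4n^2}.$$
\end{theorem}

In particular, $\gamma_{n,2}=2n^{-1}+4n^{-3}+O(n^{-7})$ for odd $n$.
For $n=3$ we get the number
$(8/(13\sqrt{13}-35))^{1/2}=0.8208\ldots$, which was identified as
$\gamma_{3,2}$ in \cite{NPTZ} by computer calculations.

Note that $0<\tau<1$ and
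\begin{equation}\label{tau}
2n^2\tau^2+(n^2-1)\tau=2,\quad\text{that is,}\quad
n^2\tau=\frac{2+\tau}{1+2\tau}.
\end{equation}
For $u>-1$ put $F_u=s_2-\frac2{n(1+u)}s_1^2$. The main step is to
locate the maximum points of $|F_\tau|$. As in \cite{NPTZ}, we work
with the real part.

\begin{lemma}\label{two}
If $t\in\T^n$ and $|F_\tau(t)|=\|F_\tau\|$, then the coordinates of
$t$ take two values, with multiplicities $(n+1)/2$ and $(n-1)/2$.
\end{lemma}

\begin{proof}
After a rotation, $t$ maximizes $\re F_\tau$ on $\T^n$. Write
$t_j=x_j+iy_j$, $X=\sum x_j$, $Y=\sum y_j$ and
$\delta=\frac1{n(1+\tau)}$. Then
\begin{equation}\label{real}
\re F_\tau(t)=n-2\sum y_j^2+2\delta Y^2-2\delta X^2.
\end{equation}
Passing to $\pm t$ or $\pm\bar t$, we may assume that $X,Y\ge0$. The
value of (\ref{real}) at $(1,-1,\dots,-1,1)$ is $n-2\delta$, and
$\sum y_j^2\ge Y^2/n=\delta(1+\tau)Y^2$. Hence $X^2+\tau Y^2\le1$.
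We rewrite this as
\begin{equation}\label{ell}
X^2+K\eta^2\le1,\qquad\eta=\frac{\delta Y}{1-\delta},\quad
K=\tau(n-1+n\tau)^2.
\end{equation}
By (\ref{tau}),
\begin{equation}\label{K}
K>\frac{n-1}{n+1}\big((n^2-1)\tau+2n(n+1)\tau^2\big)
>\frac{2(n-1)}{n+1}\ge1.
\end{equation}
In particular, $\eta<1$.

Changing the sign of one $x_j$ or one $y_j$ cannot increase
(\ref{real}). So $x_j(x_j-X)\ge0$ and $y_j(Y-y_j)\ge0$, whence
\begin{equation}\label{sign}
y_j\ge0,\qquad\text{and}\qquad x_j\ge X\ \text{ whenever }x_j>0.
\end{equation}
If $Y=0$, then all $t_j=\pm1$. So $X$ is an odd integer, $X=1$ by
(\ref{ell}), and we are done. Let $Y>0$. Differentiating
(\ref{real}) with respect to $\arg t_j$, we get
\begin{equation}\label{crit}
y_j(x_j-\delta X)=\delta Yx_j.
\end{equation}

We claim that no $x_j$ vanishes. Otherwise $t_j=i$, and $X=0$ by
(\ref{crit}). Replace $t_j$ by $\sqrt{1-y^2}+iy$. Up to an additive
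constant, (\ref{real}) becomes
$-2y^2+2\delta(Y-1+y)^2+2\delta y^2$. The derivative of this at
$y=1$ is $4(1-\delta)(\eta-1)<0$, which contradicts maximality.

Next, $X>0$. Otherwise (\ref{crit}) makes all the nonzero numbers
$|x_j|$ equal, and then $X\ne0$ because $n$ is odd.

By (\ref{sign}) and (\ref{crit}), each $x_j$ lies in
$(-\infty,0)\cup[X,\infty)$, and
\begin{equation}\label{y}
y_j=\frac{\delta Y}{1-\delta X/x_j}.
\end{equation}
So $f(x_j)=1$, where $f(x)=x^2+\delta^2Y^2(1-\delta X/x)^{-2}$. The
function $f$ is strictly decreasing on $(-\infty,0)$. It is convex
on $[X,\infty)$, and $f(X)=X^2+\eta^2<1$ by (\ref{ell}) and
(\ref{K}). Thus it takes the value $1$ at most once on each of these
intervals. Consequently $p$ coordinates of $t$ equal $x+iy$ and the
other $q=n-p$ equal $-x'+iy'$, where $x,x'>0$ and
$$0<X=px-qx'\le x.$$
In particular, $p,q\ge1$. By (\ref{y}), $y'<\delta Y<y$. Hence
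$x'>x\ge X$ and $p>q$.

Suppose that $p-q\ge3$. Then $n\ge5$ and
$$\frac{x'}x\ge\frac{p-1}q\ge\rho:=\frac{n+1}{n-3}.$$
On the other hand, (\ref{y}) gives
$\frac{1-\delta}{1+\delta}\eta\le y'<y\le\eta$. So $x^2\ge1-\eta^2$
and $x'^2-x^2=y^2-y'^2\le4\delta\eta^2$. By (\ref{ell}) and
(\ref{K}), $\eta^2/(1-\eta^2)<\rho$. Therefore
$$\Big(\frac{x'}x\Big)^2<1+\frac{4\rho}n<1+\frac{4(\rho+1)}{n-3}=\rho^2,$$
a contradiction. Thus $p-q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
Let $t(\theta)$ have $(n+1)/2$ coordinates $e^{i\theta/2}$ and
$(n-1)/2$ coordinates $e^{-i\theta/2}$. At this point
$s_1=n\cos\frac\theta2+i\sin\frac\theta2\ne0$ and
$s_2=n\cos\theta+i\sin\theta$. With $\xi=\cos\theta$ we obtain
$$n^2(1+u)^2|F_u(t(\theta))|^2
=\big(n^2-1+(1-n^2u)\xi\big)^2+n^2(1-u)^2(1-\xi^2).$$
The coefficient of $\xi^2$ is $-(n^2-1)(1-n^2u^2)$, and the vertex
of the parabola is at $\xi=(1-n^2u)/(1-n^2u^2)$. By (\ref{tau}),
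$$1-n^2\tau^2=\frac{1-\tau^2}{1+2\tau}>0,\qquad
\frac{1-n^2\tau}{1-n^2\tau^2}=-\frac1{1+\tau}\in(-1,1).$$
So for $u$ near $\tau$ the maximum over $\theta$ is attained at the
vertex, and
$$g(u):=\max_\theta|F_u(t(\theta))|^2=\frac{n^2(1-u)^3}{(1+u)(1-n^2u^2)}.$$
Using (\ref{tau}) again, we find
$$g(\tau)=\frac{n^2(1-\tau)^2(1+2\tau)}{(1+\tau)^2},\qquad
\frac{g'(\tau)}{g(\tau)}
=\frac{2n^2\tau}{1-n^2\tau^2}-\frac{4+2\tau}{1-\tau^2}=0.$$
We have $\|F_u\|^2\ge g(u)$, with equality for $u=\tau$ by Lemma
\ref{two}. Thus, at $c=\frac2{n(1+\tau)}$, the convex function
$\R\ni c\mapsto\|s_2-cs_1^2\|$ is touched from below by a smooth
function with zero derivative. It therefore has its minimum there.
By Proposition \ref{dual}(a), $\gamma_{n,2}=2/\sqrt{g(\tau)}$.
\end{proof}

The second Reiffen metric $\gamma^{(2)}_{\G_n}(0;Z)$ is the supremum
of $|\frac12f''(0)(Z,Z)|^{1/2}$ over all $f\in\mathcal O(\G_n,\D)$
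with $f(0)=0$ and $f'(0)=0$. The largest seminorm below it is
denoted by $\hat\gamma^{(2)}_{\G_n}(0;\cdot)$; it does not exceed
$\hk_{\G_n}(0;\cdot)$. For $n=3$, the next inequality is the
computer-assisted Proposition 5 of \cite{NPTZ}.

\begin{corollary}
If $n\ge3$ is odd, then
$\hat\gamma^{(2)}_{\G_n}(0;e_2)>\gamma_{\G_n}(0;e_2)$.
\end{corollary}

\begin{proof}
Let $|F_\tau(t(\theta))|=\|F_\tau\|$. The function
$g(u)-|F_u(t(\theta))|^2$ is nonnegative and vanishes at $u=\tau$,
so its derivative vanishes there. Since $g'(\tau)=0$, this means
that $\re(s_1^2/F_\tau)=0$ at $t(\theta)$. By Lemma \ref{two} and
homogeneity, $s_1^4/F_\tau^2<0$ at every maximum point of $|F_\tau|$
on $\T^n$. Hence $f=F_\tau^2+\varepsilon s_1^4$ satisfies
$\|f\|<\|F_\tau\|^2$ for small $\varepsilon>0$. Since
$f=4z_2^2+O(|z|^3)$, the seminorm $2|Z_2|\,\|f\|^{-1/2}$ does not
exceed $\gamma^{(2)}_{\G_n}(0;Z)$. Its value at $e_2$ is greater
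than $2/\|F_\tau\|=\gamma_{n,2}$.
\end{proof}

\section{The value of $\hk_{\G_n}(0;e_{n-1})$}

It is shown in \cite{TTZ} that
$\kappa_{\G_n}(0;e_{n-1})\ge(1-1/n)^{1/(n-1)}$. Proposition
\ref{matrix} gives more, even for the smaller metric $\hk_{\G_n}$.

\begin{theorem}\label{kappa}
One has $\hk_{\G_3}(0;e_2)=\sqrt3/2$, and
$$\hk_{\G_n}(0;e_{n-1})=\kappa_{\G_n}(0;e_{n-1})=1,\qquad n\ge4.$$
\end{theorem}

\begin{proof}
Let $k=n-1$ and $T=D_NN^{k-1}D_{N^*}$, where $N$ is a nilpotent
contraction. After a unitary conjugation, $N$ is strictly upper
triangular and $a_j:=N_{j,j+1}\ge0$ for $1\le j\le k$. By
continuity, it is enough to estimate $\|T\|_1$ when all $a_j>0$. Put
$$v_j=\frac{\sqrt{1-a_j^2}}{a_j},\qquad
w=\sum_{j=1}^{k-1}\frac{N_{j,j+2}}{a_ja_{j+1}},\qquad
S=\sum_{j=1}^{k-1}v_jv_{j+1},$$
$$\Pi=\prod_{j=1}^k(1+v_j^2)=(a_1\cdots a_k)^{-2}.$$
The submatrix of $N$ in rows $j,j+1$ and columns $j+1,j+2$ is a
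contraction, which means that
$|N_{j,j+2}|^2\le(1-a_j^2)(1-a_{j+1}^2)$. So $|w|\le S$.

The nonzero entries of $N^{k-1}$ lie in rows $1,2$ and columns
$n-1,n$, where they form the block
$$\Pi^{-1/2}\begin{pmatrix}1/a_k&w\\0&1/a_1\end{pmatrix}.$$
Since $Ne_1=0$ and $Ne_2=a_1e_1$, the vectors $D_Ne_1$, $D_Ne_2$ are
orthogonal, with lengths $1$ and $a_1v_1$. Similarly,
$D_{N^*}e_{n-1}$, $D_{N^*}e_n$ are orthogonal, with lengths $a_kv_k$
and $1$. So $T$ has the same nonzero singular values as
$$B=\Pi^{-1/2}\begin{pmatrix}v_k&w\\0&v_1\end{pmatrix}.$$
As $\|B\|_1^2=\tr(B^*B)+2|\det B|$, we get
\begin{equation}\label{T}
\|T\|_1^2=\frac{(v_1+v_k)^2+|w|^2}\Pi\le\frac{(v_1+v_k)^2+S^2}\Pi.
\end{equation}

If $k=2$, then
$$4\Pi-3\big((v_1+v_2)^2+S^2\big)=(v_1-v_2)^2+(v_1v_2-2)^2,$$
so $\|T\|_1^2\le4/3$. Equality holds for the contraction with
$a_1=a_2=1/\sqrt3$ and $N_{1,3}=2/3$. Thus $\hk_{3,2}=\sqrt3/2$.

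For $k\ge3$ and arbitrary $v_j\ge0$ we claim that
\begin{equation}\label{ind}
S^2\le\Pi-(1+v_1^2)(1+v_k^2).
\end{equation}
Note that $(v_1+v_k)^2\le(1+v_1^2)(1+v_k^2)$. For $k=3$ this proves
(\ref{ind}), as $S=v_2(v_1+v_3)$. Let $k\ge4$, and let $S'$ and
$\Pi'$ be formed from $v_2,\dots,v_{k-1}$ in the same way as $S$ and
$\Pi$. Then $v_2^2+S'^2+v_{k-1}^2\le\Pi'-1$; this is an identity for
$k=4$ and follows from the induction hypothesis for $k\ge5$. By the
Cauchy--Schwarz inequality,
\begin{align*}
S^2=(v_1v_2+S'+v_kv_{k-1})^2
&\le(v_1^2+1+v_k^2)(v_2^2+S'^2+v_{k-1}^2)\\
&\le(1+v_1^2)(1+v_k^2)(\Pi'-1),
\end{align*}
which is (\ref{ind}).

Now (\ref{T}) and (\ref{ind}) give $\|T\|_1\le1$, so
$\hk_{n,n-1}\ge1$ for $n\ge4$. It remains to use (\ref{triv}).
\end{proof}

\section{Estimates for the difference of the two metrics}

\begin{proposition}
(a) If $k$ does not divide $n$, then
$\hk_{\G_n}(0;e_k)\ge k/(n-\frac18)$.

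(b) For fixed $k$, $\gamma_{\G_n}(0;e_k)=k/n+O(n^{-3})$ as
$n\to\infty$.

Consequently, for each $k\ge2$ there is $C_k>0$ such that
$$\frac1{C_kn^2}\le\hk_{\G_n}(0;e_k)-\gamma_{\G_n}(0;e_k)\le\frac{C_k}{n^2}$$
for all $n>k$ not divisible by $k$.
\end{proposition}

\begin{proof}
(a) Take a rational $\varphi\in\mathcal A_n$ with
$(s_k\circ\varphi)'(0)=m:=k/\hk_{n,k}$. Let $t_j(\lambda)$ be the
roots of $\varphi(\lambda)$, and put
$V(\lambda)=\sum_j|t_j(\lambda)^k-\lambda|^2$. On $\T$ we have
$V\le2n-2\re(s_k(\varphi(\lambda))/\lambda)$, so the mean of $V$
over $\T$ is at most $2(n-m)$.

For $\mu\in\D$, the function $|1-\bar\mu\lambda|^2V(\lambda)$ is
continuous on $\overline\D$. Off a finite set it is locally a sum of
squared moduli of holomorphic functions. So it is subharmonic, and
the Poisson inequality at $\mu$ gives
$$(1-|\mu|^2)V(\mu)\le2(n-m).$$
Suppose that $n-m<1/8$. Then $V(\lambda)<|\lambda|^2$ on the circle
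$|\lambda|^2=1/2$, so there all the numbers
$t_j(\lambda)^k/\lambda$ have positive real part. Their product
$\varphi_n(\lambda)^k/\lambda^n$ thus has a continuous logarithm on
this circle. Hence $n$ is $k$ times the winding number of
$\varphi_n$, a contradiction.

(b) Let $k\ge2$ and $n=kq+r$, $0\le r<k$. For $y\in\R^k$ let
$t(y)\in\T^n$ consist of $r$ copies of $1$ and $q$ copies of each
$e^{i(2\pi j/k+y_j)}$, $1\le j\le k$. Then
$$s_a(t(y))=qg_a(y)+r,\qquad g_a(y)=\sum_{j=1}^ke^{ia(2\pi j/k+y_j)}.$$
Consider the map $\R^k\to\R^{k-1}$ whose components are $\re g_a$
and $\im g_a$ for $1\le a<k/2$, together with
$\im g_{k/2}-\re g_{k/2}$ if $k$ is even. It vanishes at $0$. It is
a submersion there, because $g_a'(0)y=ia\sum_je^{2\pi iaj/k}y_j$ and
the real discrete Fourier basis is linearly independent. So for
large $n$ there is $y=O(1/n)$ such that, at $t(y)$, we have $s_a=0$
for $a<k/2$ and, if $k$ is even, $\im s_{k/2}=\re s_{k/2}$.

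Let $P=s_k+Q$ be extremal in Proposition \ref{dual}(a), with $Q$
real. Every monomial of $Q$ other than $s_{k/2}^2$ has a factor
$s_a$ with $a<k/2$. Hence $\re Q=0$ at $t(y)$, and
$$n\ge\frac k{\gamma_{n,k}}\ge\re s_k(t(y))
=q\sum_{j=1}^k\cos ky_j+r=n-O(1/n).$$

The last assertion follows from (a), (b) and (\ref{triv}) for large
$n$, and from Theorem \ref{main} for the remaining $n$.
\end{proof}

\noindent{\bf Remark.} Only coordinate directions are treated above.
We do not know the full set of vectors $X$ with
$\gamma_{\G_n}(0;X)=\hk_{\G_n}(0;X)$. The proof of Theorem
\ref{main} uses an extremal function which is a polynomial, and
Proposition \ref{dual}(a) provides one only for the multiples of the
vectors $e_k$.

\end{document}
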